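\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}

\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cP{{\mathcal P}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fX{{\mathfrak X}}
\newcommand\one{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Po}{Po}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
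\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Law of large numbers and central limit theorem for Betti numbers in the dense regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the limiting behavior of Betti numbers of random \v{C}ech complexes in the dense regime, where the mean number $\Lambda$ of points in a ball tends to infinity. In this regime even the order of their expected value has been unknown. For binomial and Poisson point processes with a positive H\"older density on a closed $C^2$ manifold of dimension $m$, we find the exact asymptotics of the mean and the variance of the $k$th Betti number, $1\le k\le m-1$. We also prove a strong law of large numbers, and a central limit theorem in which different degrees become independent. For the uniform density and $k\le m-2$, the excess over the Betti number of the manifold has mean and variance asymptotic to an explicit multiple of $n\Lambda^{k-2}e^{-\Lambda}$. The central limit theorem holds however slowly $\Lambda$ diverges, as long as the expected excess tends to infinity. As a consequence, we obtain the exact decay of the limiting Betti numbers of the thermodynamic regime.
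\end{abstract}

\noindent\textit{Keywords:} Betti numbers, random geometric complexes, dense regime, law of large numbers, central limit theorem, Poisson approximation, manifolds

\section{Introduction}

A basic question of random topology is how many holes appear when balls are placed around random points on a manifold. In topological data analysis, the holes which do not come from the manifold are the noise, and one would like to know their number and its fluctuations. The answer is well developed when each ball contains a bounded number of points on average. This paper treats the remaining case, in which the balls cover most of the manifold but need not yet recover its homology.

Let $B(x,r)$ be the closed Euclidean ball with center $x$ and radius $r$. The \textit{\v{C}ech complex} $\cC(\fX,r)$ of a finite set $\fX\subset\R^N$ has as simplices the non-empty sets $\sigma\subset\fX$ whose balls $B(x,r)$, $x\in\sigma$, have a common point. It is homotopy equivalent to
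\[
U(\fX,r)=\bigcup_{x\in\fX}B(x,r).
\]
Homology is taken over an arbitrary fixed field, and $\beta_k=\dim H_k$ is the $k$th Betti number. Let $\cM\subset\R^N$ be a manifold of dimension $m$, and let $Z_1,Z_2,\dots$ be independent points with density $\kappa$ with respect to the volume form $dz$ on $\cM$. We consider the binomial point process $\cZ_n=\{Z_1,\dots,Z_n\}$ and the Poisson point process $\cQ_n=\cZ_{N_n}$, where $N_n$ is an independent Poisson variable with mean $n$. For radii $r_n\to0$, put
\[
\Lambda_n=\omega_m n r_n^m,
\]
where $\omega_j$ is the volume of the unit ball in $\R^j$. The regime is called sparse, thermodynamic or dense when $\Lambda_n$ tends to zero, to a positive constant or to infinity, respectively.

We first recall what is known. The sparse regime was studied by Kahle \cite{Kahle} and by Kahle and Meckes \cite{KM}, who raised the question of central limit theorems in denser regimes; see \cite{BM} for manifolds. In the thermodynamic regime, Yogeshwaran, Subag and Adler \cite{YSA} showed that the $k$th Betti number per unit volume of a homogeneous Poisson point process on $\R^m$, with intensity $\lambda$ and radius $r$, converges to a constant $\hat\beta_k^{(m)}(\lambda,r)$. Our starting point is the theorem of Goel, Trinh and Tsunoda \cite[Theorem~1.1]{GTT}: if $\cM$ is a compact $C^1$ manifold, $\kappa\in L^p$ for all $p<\infty$, and $n^{1/m}r_n\to r\in(0,\infty)$, then
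\begin{equation}\label{GTT}
\frac{\beta_k(\cC(\cQ_n,r_n))}{n}\to\int_\cM\hat\beta_k^{(m)}(\kappa(z),r)\,dz\quad\text{a.s.},
\end{equation}
and the same holds for $\cZ_n$. Central limit theorems for the thermodynamic regime in Euclidean space are proved in \cite{KP,Trinh,YSA}.

Much less is known in the dense regime. For the uniform Poisson point process on a flat torus of volume one and $1\le k\le m-1$, Bobrowski and Weinberger \cite{BW} proved that
\begin{equation}\label{BW}
c\,n\Lambda_n^{k-2}e^{-\Lambda_n}\le\Ex[\beta_k]\le\beta_k(\cM)+C\,n\Lambda_n^{k}e^{-\Lambda_n},
\end{equation}
and Bobrowski and Oliveira \cite{BO} extended such bounds to Riemannian manifolds. Bobrowski \cite{Bob} then analyzed the end of the regime. He showed that, for $1\le k\le m-2$, the $k$th homology stops changing at $\Lambda_n=\log n+(k-1)\log\log n$, and that the last obstructions form a Poisson process. These cycles are so short-lived that the relevant scale at one fixed radius is $\log n+(k-2)\log\log n$; see \cite{Bob}, and \cite{IY} for the same effect for isolated edges. Below these thresholds, the survey \cite[Section~4.1]{BK} records that the order of the expected Betti numbers is unknown. The two extreme degrees are better understood, because they count connected components. Penrose and Yang \cite{PY} proved limit theorems for $\beta_0$ in the dense regime, and $\beta_{m-1}$ essentially counts the vacant regions studied by Hall \cite{Hall}.

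We prove limit theorems in all degrees $1\le k\le m-1$ under the condition
\begin{equation}\label{dense}
\Lambda_n\to\infty,\qquad \Lambda_n=O(\log n).
\end{equation}
The upper bound excludes only a trivial range: once $\Lambda_n/\log n$ exceeds a constant, the complex has the homology of $\cM$ with high probability \cite{BM,NSW}. Define
\begin{equation}\label{gk}
g_k(t)=\begin{cases} b_k\,t^{k-2}e^{-t}, & 1\le k\le m-2,\\ b_{m-1}\,t^{m-1}e^{-t}, & k=m-1,\end{cases}
\qquad
\mu_{k,n}=n\int_\cM g_k(\Lambda_n\kappa(z))\,\kappa(z)\,dz .
\end{equation}
The positive constants $b_k$ depend only on $k$ and $m$, and are given in \eqref{bk}. We write $x_n\sim y_n$ when $x_n/y_n\to1$, and $\Po(\nu)$ for the Poisson distribution with mean $\nu$.

\begin{theorem}[For manifolds]\label{thm:manifold}
Let $\cM\subset\R^N$ be a compact connected $C^2$ manifold without boundary, of dimension $m\ge2$, and let $\kappa$ be positive and H\"older continuous. Assume \eqref{dense}. Let $1\le k\le m-1$, and if $k=m-1$ assume also that $\mu_{m-1,n}\to\infty$. Put
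\[
B_{k,n}=\beta_k(\cC(\cZ_n,r_n))-\beta_k(\cM)\quad\big(\text{resp.~}B_{k,n}=\beta_k(\cC(\cQ_n,r_n))-\beta_k(\cM)\big).
\]
Then the following hold as $n\to\infty$.
\begin{enumerate}
\item[\rm(a)] $\Ex[B_{k,n}]\sim\mu_{k,n}$ and $\Var[B_{k,n}]\sim\mu_{k,n}$.
\item[\rm(b)] If $\mu_{k,n}\to\infty$, then $B_{k,n}/\mu_{k,n}\to1$ in $L^2$. The convergence is almost sure if $\mu_{k,n}\ge(\log n)^{6m+4}$ for all large $n$.
\item[\rm(c)] If $\mu_{k,n}\to\infty$, then the vector
\[
\bigg(\frac{B_{j,n}-\Ex[B_{j,n}]}{\sqrt{\mu_{j,n}}}\bigg)_{k\le j\le m-1}
\]
converges in distribution to a vector of independent standard normal variables.
\item[\rm(d)] Let $k\le m-2$. For $\cQ_n$, the total variation distance between the law of $B_{k,n}$ and $\Po(\Ex[B_{k,n}])$ tends to zero. For both point processes, if $\mu_{k,n}\to\mu<\infty$, then $B_{k,n}$ converges in distribution to $\Po(\mu)$.
\end{enumerate}
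\end{theorem}

Thus the lower bound in \eqref{BW} has the right order for $k\le m-2$, and the upper bound has the right order for $k=m-1$. For $k\le m-2$, the Betti number is asymptotically normal exactly when $\mu_{k,n}\to\infty$, since integer valued variables with bounded variance cannot be. Theorem~\ref{thm:euclid} below identifies $g_k$ as the asymptotic form of $\hat\beta_k^{(m)}$. For example, the density of tunnels in a union of random balls in $\R^3$ satisfies
\begin{equation}\label{example}
\hat\beta_1^{(3)}(1,r)\sim\frac{16}{\pi^3r^3}\,e^{-4\pi r^3/3}\quad\text{as }r\to\infty .
\end{equation}
The opposite limit $r\to0$ was computed by Robins \cite{Robins}.

We now describe the key idea. The upper bound in \eqref{BW} counts the critical points of the distance function with values above $r$. Almost all of these cancel in homology, and we avoid following the cancellations. By duality, a $k$-cycle corresponds to a cycle of dimension $m-1-k$ in the vacant set, whose components have diameter of order $r/\Lambda$. If a vacant component has diameter $\delta$, then its \emph{convex hull} is vacant at the radius $\sqrt{r^2-\delta^2}$. Hence all its cycles of positive dimension were created while the radius ran through an interval of length about $r/\Lambda^2$. Such an interval rarely contains two critical values of index $k$ belonging to the same component. When it contains one, we decide exactly whether the cycle created there is still alive. To pass to the manifold, we fill the vacant places with deterministic points and write $B_{k,n}$ as a sum of local relative Betti numbers. Typically each term is a Betti number of the link of one vertex, and this link is unchanged by projection to a tangent space.

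Section~\ref{sec:main} defines the constants and states the Euclidean result. In Section~\ref{sec:critical} we count the relevant critical simplices, and in Section~\ref{sec:betti} we compare these counts with Betti numbers. Section~\ref{sec:manifold} treats manifolds and completes the proofs of both theorems.

\section{Main Results}\label{sec:main}

Let $\sigma\subset\R^m$ be an affinely independent set of $k+1$ points, $1\le k\le m$. Its \textit{center} $c_\sigma$ is the point of its affine hull which is equidistant from the points of $\sigma$, and its \textit{radius} $r_\sigma$ is this common distance. We call $\sigma$ a \textit{centered $k$-simplex} if $c_\sigma$ lies in the relative interior of $\conv\sigma$. Let
\[
G_k=\frac{\Leb\{(y_1,\dots,y_k)\in(\R^m)^k:\ \{0,y_1,\dots,y_k\}\text{ is centered, with radius}\le1\}}{(k+1)!\,\omega_m^k}.
\]
These constants also govern the numbers of critical simplices in Poisson--Delaunay mosaics \cite{ENR}. The constants in \eqref{gk} are $b_{m-1}=mG_m$ and
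\begin{equation}\label{bk}
b_k=\frac{mk\,G_k}{\gamma_k^2},\qquad \gamma_k=\frac{(m-k)\,\omega_{m-k}\,\omega_{m-1}}{\omega_{m-k-1}\,\omega_m},\qquad 1\le k\le m-2 .
\end{equation}
They do not depend on the field of coefficients. The number $\gamma_k$ comes from the Steiner formula: if $D\subset\R^m$ is an $(m-k)$-dimensional disc of radius $a\le1$, then
\begin{equation}\label{steiner}
\Leb(D+B(0,1))=\omega_m\big(1+\gamma_ka+O(a^2)\big).
\end{equation}

\begin{theorem}[For Euclidean spaces]\label{thm:euclid}
Let $m\ge2$ and $1\le k\le m-1$. Then, as $\omega_m\lambda r^m\to\infty$,
\[
\hat\beta_k^{(m)}(\lambda,r)\sim\lambda\,g_k(\omega_m\lambda r^m).
\]
\end{theorem}

This sharpens the exponential upper bound in \cite[Section~1]{GTT} to an asymptotic equality. For $m=3$ we have $G_1=4$ and $\gamma_1=3\pi/4$, which gives \eqref{example}. Theorem~\ref{thm:euclid} also shows that
\[
\mu_{k,n}\sim n\int_\cM\hat\beta_k^{(m)}(\kappa(z),n^{1/m}r_n)\,dz .
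\]
In other words, the formula \eqref{GTT} stays correct through the dense regime with a relative error tending to zero, although both of its sides vanish in the limit.

The next lemma carries our results from Poisson to binomial point processes. It is proved in Section~\ref{sec:limit}.

\begin{lemma}\label{lem:depo}
Under the assumptions of Theorem~{\rm\ref{thm:manifold}},
\[
\Ex\big[\big(\beta_k(\cC(\cZ_n,r_n))-\beta_k(\cC(\cQ_n,r_n))\big)^2\big]=o(\mu_{k,n}).
\]
\end{lemma}

\subsection{Topological tools}

For a locally finite set $\fX\subset\R^m$, put
\[
\rho_\fX(x)=\dist(x,\fX),\qquad V_t(\fX)=\{x\in\R^m:\rho_\fX(x)>t\}.
\]
We omit $\fX$ when it is clear. A centered simplex $\sigma\subset\fX$ is \textit{critical} if $\fX\cap B(c_\sigma,r_\sigma)=\sigma$. In this case $\rho(c_\sigma)=r_\sigma$. The set $\fX$ is in \textit{general position} if each subset of at most $m+1$ points is affinely independent and no further point lies on its smallest circumsphere. Homogeneous Poisson point processes have this property almost surely. We use the following standard facts.

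\begin{itemize}
\item[(T1)] \textit{Nerve theorem} \cite{BKRR}. A finite union of compact convex sets is homotopy equivalent to its nerve. The induced isomorphisms in homology commute with the inclusions of subfamilies.
\item[(T2)] \textit{Alexander duality} \cite[Section~6.2]{Spanier}. If $\emptyset\ne K\subset K'\subset\R^m$ are compact semialgebraic sets, then
\[
\dim H_j(K',K)=\dim H_{m-j}(\R^m\setminus K,\R^m\setminus K').
\]
For $1\le j\le m-1$, we have $\beta_j(K)=\dim\tilde H_{m-1-j}(\mathbb S^m\setminus K)$, where $\mathbb S^m=\R^m\cup\{\infty\}$.
\item[(T3)] \textit{Morse theory} \cite{BE}, \cite[Section~2]{BW}. If $\cY\subset\R^m$ is finite and in general position and $0<t\le t'$, then $H_*(U(\cY,t'),U(\cY,t))$ is the homology of a chain complex with one generator in degree $j$ for each critical $j$-simplex with radius in $(t,t']$.
\end{itemize}

Throughout, $c$ and $C$ are positive constants which may change from line to line. They depend only on $m$ in Sections~\ref{sec:critical} and~\ref{sec:betti}. In Section~\ref{sec:manifold} they may also depend on $\cM$, $\kappa$ and the implied constant in \eqref{dense}. All estimates are for sufficiently large $\Lambda$ or $n$.

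\section{Critical simplex counts in the Euclidean setting}\label{sec:critical}

In this section and the next, the balls have radius $1$, and $\cP$ is a homogeneous Poisson point process on $\R^m$ with intensity $\lambda\to\infty$. We fix $k\in\{1,\dots,m-1\}$ and put
\[
\Lambda=\omega_m\lambda,\qquad\delta=\frac{\log^2\Lambda}{\Lambda},\qquad s=\sqrt{1-\delta^2},\qquad\theta=2\sqrt\delta .
\]
We may assume that $\delta<1/10$ and $s>1-1/\Lambda$.

\begin{definition}\label{def:simplices}
Let $\fX\subset\R^m$ be locally finite. Suppose first that $k\le m-2$. A critical $k$-simplex $\sigma$ is \textit{young} if $s<r_\sigma\le1$. We then denote by $D_\sigma$ the closed $(m-k)$-dimensional disc orthogonal to $\sigma$, with center $c_\sigma$ and radius $\sqrt{1-r_\sigma^2}$. A young simplex $\sigma$ is
\begin{enumerate}[(i)]
\item \textit{principal} if $\dist(p,D_\sigma)>1$ for all $p\in\fX\setminus\sigma$;
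\item \textit{exceptional} if $\dist(c_\sigma,\conv\tau)<\theta$ for some $\tau\subset\fX\cap B(c_\sigma,1+\delta)$ with $1\le|\tau|\le k+1$ and $\tau\ne\sigma$.
\end{enumerate}
If $k=m-1$, the \textit{principal} simplices are the critical $m$-simplices with $1<r_\sigma<2$, and the \textit{exceptional} simplices are the critical $(m-1)$-simplices with $r_\sigma>s$.
\end{definition}

Let $I_k(R)$ and $J_k(R)$ be the numbers of principal and of exceptional simplices of $\cP$ with center in $B(0,R)$.

\begin{proposition}\label{prop:counts}
Uniformly in $R>0$,
\[
\Ex[I_k(R)]\sim\Lambda R^mg_k(\Lambda),\qquad \Ex[J_k(R)]\le\Lambda^{-c}\cdot\Lambda R^mg_k(\Lambda).
\]
\end{proposition}

\begin{proof}
By the Mecke formula \cite[Theorem~4.4]{LP}, translation invariance and scaling, for $1\le j\le m$ and measurable $h\ge0$,
\begin{equation}\label{mecke}
\Ex\bigg[\sum_\sigma h(\sigma,\cP\setminus\sigma)\bigg]=\lambda\,mjG_j\Lambda^j\int_{\R^m}\int_0^\infty t^{mj-1}\,\Ex[h(x+t\Sigma,\cP)]\,dt\,dx .
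\end{equation}
The sum is over the centered $j$-simplices in $\cP$, and $\Sigma$ is a random centered $j$-simplex with center $0$ and radius $1$, independent of $\cP$. We need one consequence of the Blaschke--Petkantschin formula (\cite{ENR}, \cite[Sections~7.2 and~7.3]{SW}). Given the linear span $L$ of $\Sigma$, its vertices have a bounded joint density with respect to the law of $j+1$ independent uniform points on the unit sphere of $L$. Indeed, on centered configurations this density is proportional to the $(m-j+1)$th power of the volume of their convex hull.

For $k=m-1$, the formula \eqref{mecke} and the substitution $u=\Lambda t^m$ give
\begin{align*}
\Ex[I_k(R)]&=\Lambda R^m\,mG_m\int_\Lambda^{2^m\Lambda}u^{m-1}e^{-u}\,du,\\
\Ex[J_k(R)]&=\Lambda R^m\,(m-1)G_{m-1}\int_{s^m\Lambda}^\infty u^{m-2}e^{-u}\,du .
\end{align*}
Both claims follow, because $s^m\Lambda=\Lambda-o(1)$.

Now let $k\le m-2$. A centered $k$-simplex with radius in $(s,1]$ is principal if and only if no other point lies in $D_\sigma+B(0,1)$, since this set contains $B(c_\sigma,r_\sigma)$. Using \eqref{steiner} and substituting $t=\sqrt{1-a^2}$, we get
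\[
\Ex[I_k(R)]=\Lambda R^m\,mkG_k\Lambda^k\int_0^\delta(1-a^2)^{mk/2-1}e^{-\Lambda(1+\gamma_ka+O(a^2))}\,a\,da .
\]
Since $\Lambda\delta^2\to0$ and $\Lambda\delta\to\infty$, the integral is asymptotic to $(\gamma_k\Lambda)^{-2}e^{-\Lambda}$. This proves the first claim.

By \eqref{mecke}, the expected number of young simplices with center in $B(0,R)$ is at most
\[
C\Lambda R^m\Lambda^k\delta^2e^{-\Lambda}\le C(\log\Lambda)^4\Lambda R^mg_k(\Lambda).
\]
So it suffices to show that, for $t\in(s,1]$ and given $\cP\cap B(0,t)=\emptyset$, the simplex $\sigma=t\Sigma$ is exceptional in $\cP\cup\sigma$ with probability at most $\Lambda^{-c}$. Under this conditioning, $\cP\cap B(0,1+\delta)$ consists of a Poisson number of points with mean $O(\log^2\Lambda)$, and their directions are independent and uniform.

Let $\tau$ be as in Definition~\ref{def:simplices}(ii). It contains at most $k$ vertices of $\sigma$. List the unit vectors $p/\|p\|$, $p\in\tau$, starting with these vertices. Some convex combination of $\tau$ has norm less than $\theta$, and one of its coefficients is at least $1/(k+1)$. Hence one of the unit vectors is within $C\theta$ of the span of the others, and the parallelotope which they span has volume at most $C\theta$. This volume is the product of the distances of each vector from the span of its predecessors. One of these distances is therefore at most $C\theta^{1/(k+1)}$.

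For a vertex of $\sigma$, the predecessors span a proper subspace of $L$. For a point of $\cP$, they span a proper subspace of $\R^m$. In both cases so small a distance has probability $O(\theta^{1/(k+1)})$, where the first case uses the bounded density. The expected number of choices of $\tau$ is at most $(\log\Lambda)^C$, and the second claim follows.
\end{proof}

We also need to know that the nearly vacant set
\[
H=\{x\in B(0,\Lambda^3):\rho_\cP(x)>1-1/\Lambda\}
\]
is usually empty, and is usually very small when it is not empty.

\begin{lemma}\label{lem:holes}
The following estimates hold.
\begin{enumerate}
\item[\rm(a)] $\Prob(H\ne\emptyset)\le\Lambda^Ce^{-\Lambda}$.
\item[\rm(b)] $\Prob(\diam H>u)\le\Lambda^Ce^{-\Lambda-c\Lambda u}$ for $\delta\le u\le1$.
\item[\rm(c)] $\Prob\big(|\cP\cap B(x,1+2\delta)|>\log^3\Lambda\text{ for some }x\in H\big)\le\Lambda^Ce^{-\Lambda-\log^3\Lambda}$.
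\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set of at most $\Lambda^C$ points which is $1/\Lambda$-dense in $B(0,\Lambda^3)$. Each $x\in H$ is within $1/\Lambda$ of such a point $y$, and then $B(y,1-2/\Lambda)$ contains no point of $\cP$. For fixed $y$ this has probability at most $Ce^{-\Lambda}$, which gives (a). If $\diam H>u$, there are two such empty balls whose centers are at least $u/2$ apart. Their union has volume at least $\omega_m-C/\Lambda+cu$, which gives (b). In (c), the shell $B(y,1+3\delta)\setminus B(y,1-2/\Lambda)$ must contain more than $\log^3\Lambda$ points. The number of points in the shell is independent of the points in the inner ball, and is Poisson with mean $O(\log^2\Lambda)$. It exceeds $\log^3\Lambda$ with probability at most $e^{-\log^3\Lambda}$.
\end{proof}

\section{Betti numbers in the Euclidean setting}\label{sec:betti}

Put $q=m-1-k$, and define
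\[
S_k(R)=\sum_K\beta_q(K),
\]
where $K$ runs over the components of $V_1(\cP)$ contained in $B(0,R)$. Each such $K$ is a bounded component of $V_1(\cP\cap B(0,R+2))$. So (T1) and (T2) give
\begin{equation}\label{crude}
S_k(R)\le\beta_k\big(\cC(\cP\cap B(0,R+2),1)\big)\le|\cP\cap B(0,R+2)|^m .
\end{equation}

\subsection{Betti numbers in a bounded region}

\begin{proposition}\label{prop:flat}
Uniformly in $\Lambda^{1/2}\le R\le\Lambda^2$,
\[
\Ex[S_k(R)]\sim\Lambda R^mg_k(\Lambda),\qquad\Ex[S_k(R)(S_k(R)-1)]=o(\Lambda R^mg_k(\Lambda)).
\]
\end{proposition}

The proof rests on a deterministic statement. Let $\fX\subset\R^m$ be locally finite and in general position. A \textit{pocket} is a set $\Omega=V_s\cap B(x_0,3)$ such that $x_0\in\Omega$ and $\diam\Omega\le\delta$. A pocket is open. We write $\Omega_t=\Omega\cap V_t$ for $t\ge s$. If $x\in\Omega$ and $\delta<\|y-x\|\le1$, then $\rho(y)\le s$. Hence
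\begin{equation}\label{rho-bound}
\rho\le1+\delta\quad\text{on }\Omega .
\end{equation}

\begin{lemma}\label{lem:pocket}
Let $\Omega$ be a pocket.
\begin{enumerate}
\item[\rm(a)] $\beta_q(\Omega_1)$ is at most one plus the number of critical $k$-simplices with center in $\Omega$.
\item[\rm(b)] If no exceptional simplex has its center in $\Omega$, then $\beta_q(\Omega_1)$ equals the number of principal simplices with center in $\Omega$, and this number is $0$ or $1$.
\end{enumerate}
\end{lemma}

We postpone the proof of the lemma to the next subsection.

\begin{proof}[Proof of Proposition~{\rm\ref{prop:flat}}]
Let $E$ be the event that $\diam H\le\delta$ and that the event in Lemma~\ref{lem:holes}(c) fails. Then $\Prob(E^c)\le\Lambda^Ce^{-\Lambda-c\log^2\Lambda}$. By \eqref{crude}, both $S_k(R)^2$ and $I_k(R-1)$ are bounded by $\cN^{2m}$, where $\cN=|\cP\cap B(0,\Lambda^3)|$ is Poisson with mean $\Lambda^{3m+1}$. Splitting according to whether $\cN\le\Lambda^{3m+2}$, we find
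\begin{equation}\label{offE}
\Ex[\cN^{2m};E^c]\le\Lambda^C\Prob(E^c)+e^{-2\Lambda}=o(e^{-\Lambda}).
\end{equation}

Suppose that $E$ occurs. If $V_s\cap B(0,R)$ is empty, then $S_k(R)=I_k(R-1)=0$. Otherwise take $x_0$ in this set. Then $\Omega=V_s\cap B(0,\Lambda^3)\subset H$ is a pocket contained in $B(0,R+1)$. We have $S_k(R)\le\beta_q(\Omega_1)$, with equality if $\Omega$ meets $B(0,R-1)$. By \eqref{rho-bound}, every critical simplex with center in $\Omega$ has its vertices in $B(x_0,1+2\delta)$, so there are at most $(\log\Lambda)^C$ such simplices. Lemma~\ref{lem:pocket} now gives, in both cases,
\begin{align*}
&S_k(R)+I_k(R-1)\le(\log\Lambda)^C&&\text{on }E,\\
&I_k(R-1)\le S_k(R)\le\min\{1,I_k(R+1)\}&&\text{on }E\cap\{J_k(R+1)=0\}.
\end{align*}
By Proposition~\ref{prop:counts},
\[
(\log\Lambda)^C\,\Prob(J_k(R+1)\ne0)=o(\Lambda R^mg_k(\Lambda)),\qquad\Ex[I_k(R\pm1)]\sim\Lambda R^mg_k(\Lambda).
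\]
Together with \eqref{offE}, this proves both assertions.
\end{proof}

\subsection{Betti numbers of a pocket}

\begin{lemma}\label{lem:morse}
Let $\Omega$ be a pocket.
\begin{enumerate}
\item[\rm(a)] $\conv\Omega_1\subset\Omega$. Hence the boundary map $H_{j+1}(\Omega,\Omega_1)\to\tilde H_j(\Omega_1)$ is onto for every $j\ge0$.
\item[\rm(b)] For $s\le t\le t'\le1$, the dimension of $H_{q+1}(\Omega_t,\Omega_{t'})$ is at most the number of critical $k$-simplices with center in $\Omega$ and radius in $(t,t']$.
\item[\rm(c)] If no critical $(m-1)$-simplex has its center in $\Omega_1$, then $\beta_0(\Omega_1)$ is the number of critical $m$-simplices with center in $\Omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x=\sum_i\alpha_ix_i$ be a convex combination of points of $\Omega_1$. For every $p\in\fX$,
\[
\|x-p\|^2=\sum_i\alpha_i\|x_i-p\|^2-\sum_i\alpha_i\|x_i-x\|^2>1-\delta^2=s^2 .
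\]
Thus $x\in V_s\cap B(x_0,3)=\Omega$. The inclusion $\Omega_1\subset\Omega$ factors through a convex set, so it induces zero in reduced homology.

(b) We reduce to a finite configuration. Let $\cY$ be the union of $\fX\cap B(x_0,4)$ and a finite $1/2$-dense subset of the shell $\{3<\|y-x_0\|\le4\}$, chosen so that $\cY$ is in general position. Then $\rho_\cY\le s$ on $B(x_0,4)\setminus\Omega$. By \eqref{rho-bound}, the points of $\Omega$ have the same nearest points in $\cY$ as in $\fX$. Therefore
\[
V_t(\cY)\cap B(x_0,4)=\Omega_t\quad\text{for }t\ge s .
\]
In particular $\Omega$ is open and closed in $V_s(\cY)$. The centers of the critical simplices of $\cY$ lie in $\conv\cY\subset B(x_0,4)$. So the critical simplices of $\cY$ with radius greater than $s$ are exactly the critical simplices of $\fX$ with center in $\Omega$. Now $H_{m-k}(\Omega_t,\Omega_{t'})$ is a direct summand of $H_{m-k}(V_t(\cY),V_{t'}(\cY))$. By (T2), the latter has the same dimension as $H_k(U(\cY,t'),U(\cY,t))$, and (T3) gives the bound.

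(c) Each bounded component of $V_1(\cY)$ contains a local maximum of $\rho_\cY$, and local maxima lie in $\conv\cY$. So these components are exactly the components of $\Omega_1$. For large $t$ the set $U(\cY,t)$ is contractible, and (T2) yields
\[
\beta_0(\Omega_1)=\beta_{m-1}(U(\cY,1))=\dim H_m(U(\cY,t),U(\cY,1)).
\]
The chain complex in (T3) has no generators in degrees $m-1$ and $m+1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{lem:pocket}}]
By Lemma~\ref{lem:morse}(a) and (b), $\dim\tilde H_q(\Omega_1)$ is at most the number of critical $k$-simplices with center in $\Omega$ and radius in $(s,1]$. This gives (a). Together with Lemma~\ref{lem:morse}(c), it also gives (b) for $k=m-1$.

It remains to prove (b) for $k\le m-2$, when $q\ge1$. If no young simplex has its center in $\Omega$, then $\beta_q(\Omega_1)=0$, as required. Otherwise let $\sigma$ be such a simplex. It is unique. Indeed, a second one $\tau$ would lie in $B(c_\sigma,1+\delta)$ and satisfy $\dist(c_\sigma,\conv\tau)\le\delta<\theta$, making $\sigma$ exceptional. So $\beta_q(\Omega_1)\le1$, and we must show that equality holds exactly when $\sigma$ is principal.

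Take $c_\sigma$ as the origin, so that $\Omega\subset B(0,\delta)$. Put $t=r_\sigma$ and $a=\sqrt{1-t^2}<\delta$. Let $L$ be the linear span of $\sigma$; then $\dim L^\perp=q+1$. Since $\sigma$ is not exceptional, its facets are at distance at least $\theta$ from $0$, and so $L\cap B(0,\theta)\subset\conv\sigma$. Hence for each $u\in L$ there is $p\in\sigma$ with $\langle u,p\rangle\ge\theta\|u\|$. For $x=u+y\in\Omega$, with $u\in L$ and $y\in L^\perp$, this gives
\begin{equation}\label{thin}
\rho(x)^2\le t^2+\|u\|^2+\|y\|^2-2\theta\|u\|\le t^2+\|y\|^2-\theta\|u\| .
\end{equation}
In particular $\Omega_t\cap L=\emptyset$.

\smallskip\noindent\textit{Step 1: the map $\iota\colon H_q(\Omega_1)\to H_q(\R^m\setminus L)$ is injective.} Consider the maps induced by inclusion,
\[
H_{q+1}(\Omega,\Omega_1)\longrightarrow H_{q+1}(\Omega,\Omega_t)\longrightarrow H_{q+1}(\R^m,\R^m\setminus L).
\]
The first is injective, because $H_{q+1}(\Omega_t,\Omega_1)=0$ by Lemma~\ref{lem:morse}(b). By the same lemma, the middle space has dimension at most one. For $y\in L^\perp$ close to $0$ we have $\rho(y)^2=t^2+\|y\|^2$. So a small disc around $0$ in $L^\perp$ defines a class in the middle space, and its image generates the last space. Thus the second map is injective too.

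Now let $\xi\in H_q(\Omega_1)$ be non-zero. By Lemma~\ref{lem:morse}(a), $\xi=\partial\zeta$ for a non-zero $\zeta\in H_{q+1}(\Omega,\Omega_1)$. The image of $\zeta$ in $H_{q+1}(\R^m,\R^m\setminus L)$ is non-zero, and the boundary map of this pair is an isomorphism. By naturality, $\iota\xi\ne0$.

\smallskip\noindent\textit{Step 2: the case where $\sigma$ is principal.} For small $\varepsilon>0$, the sphere in $L^\perp$ with center $0$ and radius $a+\varepsilon$ is at distance greater than $1$ both from $\sigma$ and from $\fX\setminus\sigma$. So it lies in $\Omega_1$. It generates $H_q(\R^m\setminus L)$, and hence $\beta_q(\Omega_1)=1$. (This step plays the role of the $\Theta$-cycles of \cite{BW}.)

\smallskip\noindent\textit{Step 3: the case where $\sigma$ is not principal.} Take $p\in\fX\setminus\sigma$ with $\dist(p,D_\sigma)\le1$, so that $\|p\|\le1+\delta$. Write $p=p'+p''$ with $p'\in L$ and $p''\in L^\perp$. The vector $-p'$ is a non-negative combination of the vertices of some facet $\sigma'$ of $\sigma$. Hence $\conv(\sigma'\cup\{p\})$ contains $\alpha p''$ for some $\alpha\in(0,1]$. Since $\sigma$ is not exceptional, $\|p''\|\ge\theta>a$. Put $e=p''/\|p''\|$. The point of $D_\sigma$ nearest to $p$ is $ae$, so $\|ae-p\|\le1$.

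We claim that $\Omega_1$ does not meet $L+[0,\infty)e$. Suppose that $x=u+he\in\Omega_1$, with $u\in L$ and $h\ge0$. By \eqref{thin}, $\theta\|u\|<h^2-a^2$. Thus $h>a$ and $h^2-a^2\le2\delta(h-a)$. It follows that
\begin{align*}
\|x-p\|^2-\|ae-p\|^2&=\|u\|^2-2\langle u,p'\rangle+h^2-a^2-2(h-a)\|p''\|\\
&\le3\|u\|+h^2-a^2-2\theta(h-a)\\
&\le(h-a)\Big(\frac{8\delta}{\theta}-2\theta\Big)=0 .
\end{align*}
So $\|x-p\|\le1$, which contradicts $x\in\Omega_1$. This proves the claim. The complement of $L+[0,\infty)e$ is a contractible subset of $\R^m\setminus L$, so $\iota=0$. By Step~1, $\beta_q(\Omega_1)=0$.
\end{proof}

\section{Manifold setting}\label{sec:manifold}

From now on $\cM$, $\kappa$ and $r_n$ are as in Theorem~\ref{thm:manifold}, and $\alpha\in(0,1]$ is a H\"older exponent of $\kappa$. We write $r=r_n$, $\Lambda=\Lambda_n$ and $\mu_k=\mu_{k,n}$, and put
\[
\Lambda_z=\Lambda\kappa(z),\qquad w=\int_\cM e^{-\Lambda_z}dz,\qquad\ell=\lceil\log^2n\rceil .
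\]
The condition \eqref{dense} implies
\begin{equation}\label{scales}
r\le e^{-c\Lambda},\qquad e^{-C\Lambda}\le w\le e^{-c\Lambda},\qquad\mu_k\ge\frac{cnw}{\Lambda}\ge n^{-C}.
\end{equation}
An event is called \textit{very unlikely} if its probability is $O(n^{-p})$ for every $p$. Since $\Prob(N_n=n)\ge c/\sqrt n$, a property which is very unlikely for $\cQ_n$ is also very unlikely for $\cZ_n$.

We use the following standard properties of a compact $C^2$ manifold without boundary (see \cite{Federer} for the first two). They hold for some $\varepsilon_0>0$.
\begin{itemize}
\item[(M1)] For $x,y\in\cM$, the component of $y-x$ normal to $T_x\cM$ has length at most $C\|y-x\|^2$.
\item[(M2)] The nearest point projection $\pi$ onto $\cM$ is continuous on the $\varepsilon_0$-neighborhood of $\cM$, and $u-\pi(u)$ is normal to $\cM$ at $\pi(u)$.
\item[(M3)] For $z\in\cM$, the orthogonal projection of $x-z$ onto $T_z\cM$ maps a neighborhood of $\cM\cap B(z,\varepsilon_0)$ in $\cM$ diffeomorphically onto a ball around $0$ of radius at least $\varepsilon_0$. Its Jacobian at $x$ is $1+O(\|x-z\|)$.
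\end{itemize}
In particular, $\cM\cap B(z,t)$ has volume $\omega_mt^m(1+O(t))$, uniformly in $z$.

\subsection{Decomposition into clusters}

Let $\cM^r$ be the closed $r$-neighborhood of $\cM$ in $\R^N$. It deformation retracts onto $\cM$. For a finite set $\fX\subset\cM$ and $1\le k\le m-1$, define
\[
W_k(\fX)=\dim H_{k+1}(\cM^r,U(\fX,r)).
\]
The next lemma uses the retraction along normal lines of Niyogi, Smale and Weinberger \cite{NSW}. Here the radius exceeds the covering radius only by $r^2$.

\begin{lemma}\label{lem:fill}
If $\fX\subset\cY\subset\cM$ are finite and every point of $\cM$ is within $r-r^2$ of $\cY$, then
\[
W_k(\fX)=\dim H_{k+1}(\cC(\cY,r),\cC(\fX,r)).
\]
\end{lemma}

\begin{proof}
Let $u\in B(y,r)$ with $y\in\cY$, and put $x=\pi(u)$ and $v=u-x$. Then $\|x-y\|\le2r$. We show that the segment from $x$ to $u$ lies in $U(\cY,r)$. This is clear if $x\in B(y,r)$. Otherwise $\|x+v-y\|<\|x-y\|$, so $\|v\|^2<2\langle v,y-x\rangle$, and (M1) gives $\|v\|\le Cr^2$. Take $y'\in\cY$ with $\|x-y'\|\le r-r^2$. By (M1) again,
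\[
\|x+tv-y'\|^2\le(r-r^2)^2+Cr^4\le r^2,\qquad0\le t\le1 .
\]
Thus $U(\cY,r)$ deformation retracts onto $\cM$, and its inclusion into $\cM^r$ is a homotopy equivalence. The lemma follows from (T1).
\end{proof}

Fix a maximal $r/10$-separated set $\Gamma\subset\cM$, whose points we call \textit{sites}. Then $|\Gamma|\le Cr^{-m}\le n$. Two sites are adjacent if their distance is at most $2r$. This graph has bounded degree, so a given site lies in at most $C^j$ connected sets of $j$ sites. The letters $A$ and $A'$ always denote non-empty connected sets of sites. We fix an order on $\Gamma$ and write $z_A$ for the first site of $A$.

Given $\fX$, put
\[
O=\{x\in\cM:\dist(x,\fX)>r-r^2\}.
\]
A site $a$ is \textit{bad} if $B(a,r/10)$ meets $O$. Let $F$ be the set of bad sites, and call its connected components \textit{clusters}. Define
\[
X_{k,A}=\one_{\{A\text{ is a cluster}\}}\dim H_{k+1}(\cC(\fX\cup A,r),\cC(\fX,r)).
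\]
This variable depends only on the points of $\fX$ within distance $4r$ of $A$. Counting simplices, we get
\begin{equation}\label{X-bound}
X_{k,A}\le\sum_{a\in A}\big(|\fX\cap B(a,2r)|+C\big)^m .
\end{equation}

\begin{lemma}\label{lem:decomp}
{\rm(a)} $W_k(\fX)=\sum_AX_{k,A}$.

\noindent{\rm(b)} If no cluster has more than $\ell$ sites, then $\beta_k(\cC(\fX,r))-\beta_k(\cM)-W_k(\fX)$ is $0$ for $k\le m-2$, and is $0$ or $-1$ for $k=m-1$.
\end{lemma}

\begin{proof}
(a) Each point of $O$ is within $r/10$ of a bad site, so Lemma~\ref{lem:fill} applies to $\cY=\fX\cup F$. A simplex of $\cC(\cY,r)$ which is not in $\cC(\fX,r)$ meets exactly one cluster. Hence the relative chain complex is a direct sum over the clusters.

(b) For a cluster $A$, let $K_A=\cM\cap\bigcup_{a\in A}B(a,r/10)$, and let $K=\bigcup_AK_A$. The sets $K_A$ are compact and disjoint, and $\cM\setminus K\subset U(\fX,r)$. Since $\ell r\to0$, each $K_A$ lies in a closed coordinate ball $D_A$. Each component of the map
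\[
H_j(\cM)\to H_j(\cM,\cM\setminus K)\cong\bigoplus_AH_j(\cM,\cM\setminus K_A)
\]
factors through $H_j(\cM,\cM\setminus D_A)$, which vanishes for $j<m$. So $H_j(\cM\setminus K)\to H_j(\cM)$ is onto for $j<m$, and therefore so is $H_j(U(\fX,r))\to H_j(\cM^r)$. The claim follows from the exact sequence of the pair $(\cM^r,U(\fX,r))$, because $\beta_m(\cM)\le1$.
\end{proof}

Unless stated otherwise, we now take $\fX=\cQ_n$ and write $W_k=W_k(\cQ_n)$.

\begin{lemma}\label{lem:bad}
A site $a$ is bad with probability at most $\Lambda^Ce^{-\Lambda_a}$. It is very unlikely that some cluster has more than $\ell$ sites. For each $p\ge1$ there is $c_p>0$ such that, for large $n$ and all $A$,
\[
\|X_{k,A}\|_{L^p}\le e^{-c_p\Lambda|A|}.
\]
\end{lemma}

\begin{proof}
Take an $r/\Lambda$-dense subset of $\cM\cap B(a,r/10)$ with at most $\Lambda^C$ points. If $a$ is bad, then for one of these points $y$ the ball $B(y,r-2r/\Lambda)$ is empty. By (M3) and the H\"older continuity of $\kappa$,
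\begin{equation}\label{mass}
n\,\Prob\big(Z_1\in B(y,r-2r/\Lambda)\big)\ge\Lambda_a-C .
\end{equation}
This proves the first claim. Sites at mutual distances greater than $3r$ are bad independently, and $A$ contains at least $c|A|$ such sites. So all sites of $A$ are bad with probability at most $e^{-c\Lambda|A|}$. A cluster with more than $\ell$ sites therefore exists with probability at most $nC^\ell e^{-c\Lambda\ell}$. Finally, \eqref{X-bound} and the Cauchy--Schwarz inequality give $\|X_{k,A}\|_{L^p}\le C_p|A|\Lambda^me^{-c\Lambda|A|/(2p)}$.
\end{proof}

Both $W_k(\fX)$ and $\beta_k(\cC(\fX,r))$ are at most $(|\fX|+n)^{m+1}$. So Lemmas~\ref{lem:decomp} and~\ref{lem:bad} show that, for $\fX=\cQ_n$ or $\fX=\cZ_n$,
\begin{equation}\label{B-W}
\Ex\big[\big(\beta_k(\cC(\fX,r))-\beta_k(\cM)-W_k(\fX)\big)^2\big]=\begin{cases}O(n^{-p})\text{ for every }p,&k\le m-2,\\O(1),&k=m-1.\end{cases}
\end{equation}
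Under the assumptions of Theorem~\ref{thm:manifold}, this is $o(\mu_k)$.

\subsection{Comparison with the tangent space}

For $z\in\cM$, define
\[
W_k^z=\sum_{A\colon\|z_A-z\|\le\Lambda r}X_{k,A},\qquad h_k(z)=\Lambda_z\Lambda^mg_k(\Lambda_z).
\]

\begin{proposition}\label{prop:local}
Uniformly in $z\in\cM$,
\[
\Ex[W_k^z]\sim h_k(z),\qquad\Ex[W_k^z(W_k^z-1)]=o(h_k(z)).
\]
\end{proposition}

\begin{proof}
Identify $T_z\cM$ with $\R^m$, and on the chart in (M3) let $\psi(x)$ be the orthogonal projection of $(x-z)/r$ onto $T_z\cM$. Let $D=\psi^{-1}(B(0,4\Lambda))$, which contains $\cM\cap B(z,4\Lambda r)$. By (M1),
\begin{equation}\label{eta}
\|(x-z)/r-\psi(x)\|\le\eta:=C\Lambda^2r,\qquad x\in D .
\end{equation}
Write $\rad(\sigma)$ for the radius of the smallest ball containing a finite set $\sigma$. This radius is $1$-Lipschitz in the points, and it does not depend on the Euclidean space in which they are placed. Hence
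\begin{equation}\label{rad}
|\rad(\sigma)/r-\rad(\psi(\sigma))|\le\eta,\qquad\sigma\subset D .
\end{equation}

\smallskip\noindent\textit{Step 1: a coupling.} Put $\lambda=\Lambda_z/\omega_m$. The process $\psi(\cQ_n\cap D)$ is Poisson on $B(0,4\Lambda)$, with intensity $\lambda(1+O((\Lambda r)^\alpha))$. Let $\cP'$ be homogeneous with the smaller intensity $\lambda(1-C(\Lambda r)^\alpha)$. We obtain both $\psi(\cQ_n\cap D)$ and a homogeneous process $\cP$ with intensity $\lambda$ by adding Poisson points which are independent of $\cP'$. The expected number of added points in $B(0,4\Lambda)$ is at most $\Lambda^Cr^\alpha$. The results of Sections~\ref{sec:critical} and~\ref{sec:betti} apply to $\cP$, with $\Lambda_z$ in place of $\Lambda$.

Let $H'$ be the set of $y\in B(0,3\Lambda)$ with $\rho_{\cP'}(y)>1-1/\Lambda_z$, and let $\cH$ be the event $\{H'\ne\emptyset\}$. Since $r+2\eta<1/\Lambda_z$, the estimate \eqref{eta} gives
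\begin{equation}\label{O-H}
\psi\big(O\cap B(z,2\Lambda r)\big)\subset H'.
\end{equation}
Also $V':=V_1(\cP)\cap B(0,3\Lambda)\subset H'$. So $W_k^z$ and $S_k(\Lambda+1)$ vanish outside $\cH$. Let $\cG$ be the event that the following three conditions hold:
\begin{itemize}
\item[(G1)] no added point lies in $B(0,4\Lambda)$;
\item[(G2)] $\diam H'\le1/10$;
\item[(G3)] $|\rad(\{\psi(a)\}\cup\tau)-1|>\eta$ for every site $a\in B(z,\Lambda r)$ and every $\tau\subset\cP'$ with $1\le|\tau|\le m+1$.
\end{itemize}
The mean number of points of $\cP'$ in a unit ball is $\Lambda_z-o(1)$. So Lemma~\ref{lem:holes} gives $\Prob(\cH)\le\Lambda^Ce^{-\Lambda_z}$, and shows that (G2) fails with probability at most $e^{-\Lambda_z-c\Lambda}$. By independence, the probability that $\cH$ occurs and (G1) fails is at most $\Lambda^Cr^\alpha\Prob(\cH)$. By scaling about $\psi(a)$, the set of $j$-tuples violating the inequality in (G3) has Lebesgue measure $O(\eta)$. Adding points to $\cP'$ can only destroy $\cH$. So the Mecke formula bounds the probability that $\cH$ occurs and (G3) fails by $\Lambda^C\eta\,\Prob(\cH)$. In view of \eqref{scales},
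\begin{equation}\label{HG}
\Prob(\cH\setminus\cG)\le e^{-\Lambda_z-c\Lambda}.
\end{equation}

\smallskip\noindent\textit{Step 2: on $\cG$,}
\begin{equation}\label{sandwich}
S_k(\Lambda-1)\le W_k^z\le S_k(\Lambda+1).
\end{equation}
By \eqref{eta}, \eqref{O-H} and (G2), the set $O\cap B(z,2\Lambda r)$ has diameter at most $r/5$. So the bad sites in $B(z,(\Lambda+3)r)$ are within $2r/5$ of each other. If one of them lies in $B(z,\Lambda r)$, then they form a cluster, and no other cluster contributes to $W_k^z$.

Suppose first that no cluster $A$ has $z_A\in B(z,\Lambda r)$, so that $W_k^z=0$. A point $y\in V_1(\cP)\cap B(0,\Lambda-1)$ would give $\psi^{-1}(y)\in O$, by (G1) and because projection does not increase distances. It would therefore produce a cluster within distance $(\Lambda-1+\eta+1/2)r$ of $z$. So there is no such point, and $S_k(\Lambda-1)=0$.

Suppose next that $A$ is a cluster with $a=z_A\in B(z,\Lambda r)$. Every point within $r/10$ of $A$ is within $r/2$ of $a$. So Lemma~\ref{lem:fill} also applies to $\cY=\cQ_n\cup(F\setminus A)\cup\{a\}$. Comparing the resulting direct sum with the one in Lemma~\ref{lem:decomp}(a), we obtain
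\[
W_k^z=X_{k,A}=\dim H_{k+1}(\cC(\cQ_n\cup\{a\},r),\cC(\cQ_n,r))=\beta_k(\mathcal L).
\]
Here $\mathcal L=\{\tau\subset\cQ_n:\rad(\{a\}\cup\tau)\le r\}$ is the link of $a$. By (G1), (G3) and \eqref{rad}, the map $\psi$ identifies the $m$-skeleton of $\mathcal L$ with that of
\[
\mathcal L'=\{\tau\subset\cP:\rad(\{\psi(a)\}\cup\tau)\le1\}.
\]
The complex $\mathcal L'$ is the nerve of the sets $B(p,1)\cap B(\psi(a),1)$, $p\in\cP$, whose union is $B(\psi(a),1)\setminus V'$. By \eqref{O-H} and (G2), $V'\subset B(\psi(a),1/5)$. So the complement of this union in $\mathbb S^m$ is the disjoint union of $V'$ and an open ball. Now (T1) and (T2) give
\[
W_k^z=\beta_k(\mathcal L')=\beta_{m-1-k}(V')=S_k(\Lambda+1).
\]
This proves \eqref{sandwich}.

\smallskip\noindent\textit{Step 3: conclusion.} By Lemma~\ref{lem:bad} and \eqref{crude}, the $L^p$ norms of $W_k^z$ and $S_k(\Lambda+1)$ are at most $C_p\Lambda^C$ for every $p$. H\"older's inequality with a large fixed $p$, together with \eqref{HG}, yields
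\[
\Ex\big[(W_k^z)^2+S_k(\Lambda+1)^2;\cG^c\big]\le C_p\Lambda^C\,\Prob(\cH\setminus\cG)^{1-2/p}\le e^{-\Lambda_z-c\Lambda}=o(h_k(z)).
\]
Both claims now follow from \eqref{sandwich} and Proposition~\ref{prop:flat} with $R=\Lambda\pm1$.
\end{proof}

We write $A\leftrightarrow A'$ if $\dist(A,A')\le8r$. The variable $X_{k,A}$ is independent of the family of all $X_{l,A'}$ with $A'\not\leftrightarrow A$. The dependence is measured by
\[
\cE_{kl}=\sum_{A\leftrightarrow A'}\Big(\Ex[X_{k,A}]\,\Ex[X_{l,A'}]+\Ex\big[X_{k,A}\big(X_{l,A'}-\one_{\{k=l,\,A=A'\}}\big)\big]\Big).
\]
The sum is over ordered pairs, including $A=A'$, and all its terms are non-negative.

\begin{lemma}\label{lem:global}
For $1\le k,l\le m-1$, we have $\Ex[W_k]\sim\mu_k$ and $\cE_{kl}=o(\sqrt{\mu_k\mu_l})$.
\end{lemma}

\begin{proof}
Let $v=\omega_m(\Lambda r)^m$, so that $\int_\cM h_k(z)\,dz=v\mu_k$. The volume of $\cM\cap B(z_A,\Lambda r)$ is $(1+o(1))v$, uniformly in $A$. Hence $\int_\cM\Ex[W_k^z]\,dz\sim v\,\Ex[W_k]$, and the first claim follows from Proposition~\ref{prop:local}.

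There are at most $nC^j$ pairs $A\leftrightarrow A'$ with $|A|+|A'|=j$. By Lemma~\ref{lem:bad}, each contributes at most $2e^{-c_2\Lambda j}$ to $\cE_{kl}$. So there is a constant $j_0$ such that the pairs with $j>j_0$ contribute at most $ne^{-2\Lambda\max\kappa}=o(\sqrt{\mu_k\mu_l})$.

For each remaining pair we have $\|z_A-z_{A'}\|\le Cr$. So the set of $z\in\cM$ within distance $\Lambda r$ of both $z_A$ and $z_{A'}$ has volume at least $v/2$. These pairs therefore contribute at most
\[
\frac2v\int_\cM\Big(\Ex[W_k^z]\,\Ex[W_l^z]+\Ex\big[W_k^z(W_l^z-\one_{\{k=l\}})\big]\Big)dz .
\]
By the Cauchy--Schwarz inequality, it suffices to show that the integrand is $o(\sqrt{h_k(z)h_l(z)})$, uniformly in $z$. This holds for the first term, because $h_k$ and $h_l$ tend to zero uniformly. For the second term with $k=l$, it is part of Proposition~\ref{prop:local}. If $k<l$, then
\[
\Ex[W_k^zW_l^z]\le\Ex[W_k^z]+\Ex[(W_k^z)^2]^{1/2}\,\Ex[W_l^z(W_l^z-1)]^{1/2}=O(h_k)+o(\sqrt{h_kh_l}),
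\]
and $h_k/h_l=O(1/\Lambda)$ by \eqref{gk}. The case $k>l$ is symmetric.
\end{proof}

\subsection{Limit theorems}\label{sec:limit}

We first compare the binomial and the Poisson point processes.

\begin{proof}[Proof of Lemma~{\rm\ref{lem:depo}}]
By \eqref{B-W}, it suffices to show that
\[
\Ex[(W_k(\cZ_{N_n})-W_k(\cZ_n))^2]=o(\mu_k).
\]
Let $n_\pm=n\pm\lfloor n^{2/3}\rfloor$. The event $N_n\notin[n_-,n_+]$ is very unlikely, and its contribution is $o(\mu_k)$ by the polynomial bound on $W_k$. For $n_-<i\le n_+$, put $\Delta_i=W_k(\cZ_i)-W_k(\cZ_{i-1})$.

By (T1) and the exact sequence of a triple, $|\Delta_i|$ is at most the number of simplices of dimension $k$ or $k+1$ in $\cC(\cZ_i,r)$ which contain $Z_i$. Hence $\|\Delta_i\|_{L^p}\le C_p\Lambda^m$ for every $p$. If no bad site of $\cZ_{i-1}$ is within $2r$ of $Z_i$, then adding $Z_i$ changes neither the clusters nor their relative chain complexes, and $\Delta_i=0$.

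Let $F_-$ be the set of bad sites of $\cZ_{n_-}$. It contains the bad sites of $\cZ_{i-1}$, and it is independent of the points $Z_i$ with $i>n_-$. So for $i\ne j$,
\[
\Prob(\Delta_i\ne0)\le Cr^m\Ex[|F_-|],\qquad\Prob(\Delta_i\Delta_j\ne0)\le Cr^{2m}\Ex[|F_-|^2].
\]
As in Lemma~\ref{lem:bad}, the estimate \eqref{mass} gives $\Prob(a\in F_-)\le\Lambda^Ce^{-\Lambda_a}$, because $\Lambda n^{-1/3}\to0$. If $\|a-a'\|>3r$, then the two empty balls are disjoint, and $\Prob(a,a'\in F_-)\le\Lambda^Ce^{-\Lambda_a-\Lambda_{a'}}$. Moreover $r^m\sum_{a\in\Gamma}e^{-\Lambda_a}\le Cw$. With \eqref{scales}, we obtain
\[
\Prob(\Delta_i\ne0)\le\Lambda^Cw,\qquad\Prob(\Delta_i\Delta_j\ne0)\le\Lambda^C(w^2+r^mw)\le we^{-c\Lambda}.
\]
We apply H\"older's inequality with a large fixed $p$, and use $w\ge e^{-C\Lambda}$ and $\Lambda=O(\log n)$. This gives $\Ex[\Delta_i^2]\le wn^{1/4}$ and $\Ex[|\Delta_i\Delta_j|]\le we^{-c\Lambda}$. Since $N_n$ is independent of the points, the event $N_n\in[n_-,n_+]$ contributes at most
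\[
\Ex[|N_n-n|]\,wn^{1/4}+\Ex[(N_n-n)^2]\,we^{-c\Lambda}\le nw(n^{-1/4}+e^{-c\Lambda}).
\]
This is $o(\mu_k)$ by \eqref{scales}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:manifold}}]
By \eqref{B-W} and Lemma~\ref{lem:depo}, for both point processes,
\begin{equation}\label{reduce}
\Ex[|B_{k,n}-W_k|]\le\Ex[(B_{k,n}-W_k)^2]=o(\mu_k).
\end{equation}
The first inequality holds because the difference is an integer. Put $\nu_k=\Ex[W_k]$ and $T_{k,A}=\sum_{A'\leftrightarrow A}X_{k,A'}$.

\smallskip\noindent(a) By independence,
\[
\Var[W_k]-\nu_k=\sum_A\Big(\Ex[X_{k,A}(T_{k,A}-1)]-\Ex[X_{k,A}]\,\Ex[T_{k,A}]\Big).
\]
The absolute value of the right side is at most $\cE_{kk}$. So (a) follows from Lemma~\ref{lem:global} and \eqref{reduce}.

\smallskip\noindent(b) The convergence in $L^2$ follows from (a). For the almost sure convergence, let $Y_a$ be the sum of $X_{k,A}$ over those $A$ with $z_A=a$ and $|A|\le\ell$ for which $|\cQ_n\cap B(a',2r)|\le\ell$ for all $a'\in A$. At most one term is non-zero, so $0\le Y_a\le C\ell^{m+1}$ by \eqref{X-bound}. By Lemma~\ref{lem:bad} and the Poisson tail bound, the event $\sum_aY_a\ne W_k$ is very unlikely. In particular $\sum_a\Ex[Y_a]\sim\mu_k$.

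The variable $Y_a$ depends only on the points within $(2\ell+4)r$ of $a$. So $\Gamma$ can be split into at most $C\ell^m$ classes, in each of which the $Y_a$ are independent. In each class the sum of the variances is at most $C\ell^{m+1}\mu_k$. Bernstein's inequality, applied to each class, gives for fixed $\varepsilon\in(0,1)$
\[
\Prob\bigg(\Big|\sum_a(Y_a-\Ex[Y_a])\Big|>\varepsilon\mu_k\bigg)\le C\ell^m\exp\Big(-\frac{c\varepsilon^2\mu_k}{\ell^{3m+1}}\Big).
\]
If $\mu_k\ge(\log n)^{6m+4}$, this event is very unlikely. By Lemmas~\ref{lem:decomp}(b) and~\ref{lem:bad}, the event $|B_{k,n}/\mu_k-1|>2\varepsilon$ is then very unlikely for $\cQ_n$, and hence also for $\cZ_n$. The Borel--Cantelli lemma gives (b).

\smallskip\noindent(c) By \eqref{gk}, $\mu_j\to\infty$ for all $j\ge k$. By \eqref{reduce}, we may replace $B_{j,n}$ by $W_j$. We use a differential equation for the characteristic function, following Tikhomirov \cite{Tik}. Fix real numbers $t_k,\dots,t_{m-1}$, and put
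\[
\xi_j=\frac{t_j}{\sqrt{\mu_j}},\qquad Y=\sum_j\xi_jW_j,\qquad\varphi(u)=\Ex[e^{iuY}],\qquad f(u)=\sum_j\nu_j(e^{iu\xi_j}-1).
\]
Let $Y_A=\sum_l\xi_lT_{l,A}$. Then $Y-Y_A$ is independent of $X_{j,A}$. For $0\le u\le1$, we compare both terms on the left below with $e^{iu\xi_j}\Ex[X_{j,A}]\,\Ex[e^{iu(Y-Y_A)}]$, and get
\begin{align*}
&\big|\Ex[X_{j,A}e^{iuY}]-e^{iu\xi_j}\Ex[X_{j,A}]\varphi(u)\big|\le\Ex[X_{j,A}|Y_A-\xi_j|]+\Ex[X_{j,A}]\,\Ex[|Y_A|]\\
&\qquad\le\sum_l|\xi_l|\Big(\Ex\big[X_{j,A}(T_{l,A}-\one_{\{j=l\}})\big]+\Ex[X_{j,A}]\,\Ex[T_{l,A}]\Big).
\end{align*}
Multiplying by $|\xi_j|$ and summing over $j$ and $A$, we obtain from Lemma~\ref{lem:global}
\[
\sup_{0\le u\le1}|\varphi'(u)-f'(u)\varphi(u)|\le\sum_{j,l}|\xi_j\xi_l|\,\cE_{jl}\to0 .
\]
For large $n$ we have $|\xi_j|\le\pi$ for all $j$, so the real part of $f$ is non-increasing on $[0,1]$. Therefore
\[
|\varphi(1)-e^{f(1)}|=\bigg|\int_0^1e^{f(1)-f(u)}\big(\varphi'(u)-f'(u)\varphi(u)\big)\,du\bigg|\to0 .
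\]
Since $\nu_j\sim\mu_j\to\infty$, we have $f(1)-i\Ex[Y]\to-\sum_jt_j^2/2$. This proves (c).

\smallskip\noindent(d) By the Stein--Chen method \cite[Section~1.1]{BHJ}, the total variation distance between the law of $W_k$ and $\Po(\nu_k)$ is at most the supremum of $|\Ex[\nu_k\chi(W_k+1)-W_k\chi(W_k)]|$ over the bounded functions $\chi$ with $|\chi(j+1)-\chi(j)|\le1/\nu_k$ for $j\ge1$. Put $W_{k,A}=W_k-T_{k,A}$, which is independent of $X_{k,A}$. The expectation in question equals
\[
\sum_A\Big(\Ex[X_{k,A}]\,\Ex\big[\chi(W_k+1)-\chi(W_{k,A}+1)\big]-\Ex\big[X_{k,A}\big(\chi(W_k)-\chi(W_{k,A}+1)\big)\big]\Big).
\]
Its absolute value is at most $\cE_{kk}/\nu_k$, which tends to zero. For $\cQ_n$ and $k\le m-2$, the estimate \eqref{B-W} shows that $\Prob(B_{k,n}\ne W_k)\to0$ and $\Ex[B_{k,n}]-\nu_k\to0$. This gives the first assertion. The second follows from \eqref{reduce}.
\end{proof}

\begin{remark}
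Theorem~\ref{thm:manifold} also holds for \v{C}ech complexes built with geodesic balls on a smooth closed connected Riemannian manifold, which is the setting of \cite{Bob,BO,BW}. Embed the manifold isometrically in some $\R^N$. At distances of order $r$, the geodesic and the Euclidean distances differ by a factor $1+O(r^2)$. In the definition of $W_k$, replace $\cM^r$ by $\cM$ and $U(\fX,r)$ by the union of geodesic balls. Lemma~\ref{lem:fill} then holds because the balls around $\cY$ cover $\cM$. The estimate \eqref{rad} holds for the radius of the smallest enclosing geodesic ball, with a larger constant in $\eta$. The rest of the proof is unchanged.
\end{remark}

Finally, we deduce Theorem~\ref{thm:euclid} by letting the thermodynamic regime approach the dense one.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:euclid}}]
By the scaling relation $\hat\beta_k^{(m)}(\lambda,r)=\lambda\hat\beta_k^{(m)}(1,\lambda^{1/m}r)$ (see \cite{GTT}), we may take $\lambda=1$. Let $t_j\to\infty$ and $L_j=\omega_mt_j^m$. Let $\cM$ be a round $m$-sphere of volume one, with $\kappa\equiv1$. By \eqref{GTT}, we can choose integers $n_1<n_2<\cdots$ such that $L_j\le\frac12\log n_j$ and
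\[
\Prob\bigg(\Big|\frac{\beta_k(\cC(\cQ_{n_j},t_jn_j^{-1/m}))}{n_j}-\hat\beta_k^{(m)}(1,t_j)\Big|>\frac{g_k(L_j)}{j}\bigg)\le\frac1j .
\]
Choose radii so that $\Lambda_{n_j}=L_j$, and $\Lambda_n=\frac12\log n$ for all other $n$. Then \eqref{dense} holds and $\mu_{k,n}=ng_k(\Lambda_n)\to\infty$. By Theorem~\ref{thm:manifold}(b),
\[
\frac{\beta_k(\cC(\cQ_{n_j},t_jn_j^{-1/m}))}{n_j\,g_k(L_j)}\to1\quad\text{in probability}.
\]
Comparing the last two displays, we conclude that $\hat\beta_k^{(m)}(1,t_j)/g_k(L_j)\to1$.
\end{proof}

\end{document}
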